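# Exact localized states of a dipolar Bose–Einstein condensate in a three-dimensional bichromatic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional Gross–Pitaevskii equation of a dipolar condensate has exponentially localized stationary states in a deep bichromatic optical lattice. The wavelength ratio may be any Diophantine number, and the interactions need not be weak. Each regular branch of harmonically trapped states persists in the infinite lattice, except for a set of contact couplings of measure $O(s^{-3/4})$, where $s$ is the lattice depth. We also locate the boundary of energetic stability. Below the linear ground-state energy, stable trapped states give orbitally stable lattice states. Above it they give saddle points of the energy, embedded in the linear spectrum, whose Bogoliubov growth rates are smaller than every power of the tunnelling amplitude.

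## 1. Introduction

Disorder can localize a linear wave [1], and so can a quasi-periodic potential [2]. Both effects have been observed in Bose–Einstein condensates (BEC) [3]. Interactions complicate the picture, because they can move the chemical potential into resonance with distant wells. In a dipolar BEC [4] the mean field also reaches those wells and shifts their levels.

Muruganandam, Kishor Kumar and Adhikari [5] studied a dipolar BEC in a three-dimensional (3D) bichromatic optical lattice (OL). From a Gaussian ansatz and simulations of the Gross–Pitaevskii (GP) equation, they obtained localized states and a stability diagram. Neither method decides whether such states exist in the infinite lattice. Other work has treated one-dimensional (1D) quasi-periodic condensates numerically [6], or by symbolic dynamics under numerically checked hypotheses [7].

The rigorous theory of nonlinear localized states has been developed for discrete models. Random potentials were treated by Albanese, Fröhlich and Spencer [8], Bourgain and Wang, and Liu and Wang [9]. Quasi-periodic potentials were treated by Geng, You and Zhao on $\mathbb Z$, and by Shi and Wang on $\mathbb Z^d$ [10]. The last result is the closest to ours. It allows several temporal frequencies, but it requires a weak on-site nonlinearity and removes a set of lattice frequencies and phases. For the continuum, low-energy localization is known in the linear 1D problem [11]. We know of no corresponding theorem for the 3D GP equation.

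The dipolar force adds a specific difficulty. A ball of radius $R$ holds of order $R^3$ low-lying levels, so avoiding resonances costs a factor slightly larger than $R^3$. The dipolar field decays only as $R^{-3}$ and just fails to pay this cost. (A similar marginality is familiar for dipolar hopping [12].) The leading tail of the field, however, depends only on the atom number. We put it into the linear operator, prove exponential decay for the Green function of that operator, and treat the $O(R^{-4})$ remainder as a perturbation. The scattering length is the free parameter.

In Sec. 2 we formulate the problem and state the results. Sec. 3 contains the proofs, beginning with the linear 1D equation. Sec. 4 gives a summary.

## 2. Analytical Formulation

We use the model of [5], with $N$ atoms, scattering length $a$, dipolar length $a_{dd}\ge0$, OL wave numbers $k_1,k_2$ and strengths $s_1,s_2$. Put $\varepsilon=s_1^{-1/4}$ and measure lengths in units of $\ell=\varepsilon/k_1$. The GP equation becomes
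$$
(H_\varepsilon+\Phi[|u|^2])u=\mu u,\qquad \|u\|=1,\qquad \Phi[\rho]=g\rho+d\,K*\rho, \tag{1}
$$
$$
H_\varepsilon=-\Delta+V_\varepsilon,\qquad V_\varepsilon(x)=\varepsilon^{-2}\sum_{j=1}^3\nu_j\,[\sin^2\varepsilon x_j+b\sin^2\alpha\varepsilon x_j]. \tag{2}
$$
Here $g=8\pi Na/\ell$, $d=8\pi Na_{dd}/\ell$, $\alpha=k_2/k_1$ and $b=\alpha^2s_2/s_1$. The symbol $\|\cdot\|$ denotes the $L^2$ or operator norm. The kernel $K=3(1-3x_3^2/|x|^2)/(4\pi|x|^3)$ has Fourier multiplier $3p_3^2/|p|^2-1$ and acts boundedly on $L^2$ and $L^3$. The energy is
$$\mathcal E(u)=\langle u,H_\varepsilon u\rangle+\tfrac12\int|u|^2\Phi[|u|^2].$$

We fix $b,\nu_j>0$ and $d\ge0$, and assume that for some $\gamma>0$ and $\tau\ge1$
$$
\operatorname{dist}(n\alpha,\mathbb Z)\ge\gamma n^{-\tau}\qquad(n\ge1). \tag{3}
$$
Almost every $\alpha$ satisfies such a condition.

For $\varepsilon=0$ we take the harmonic trap $V_0=\sum\omega_j^2x_j^2$, with $\omega_j^2=\nu_j(1+b\alpha^2)$. Then $|V_0-V_\varepsilon|\le C\varepsilon^2|x|^4$ everywhere. Write $E_\varepsilon=\inf\operatorname{spec}H_\varepsilon$, so that $E_0=\sum\omega_j$.

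For a real solution define
$$
L_-=H_\varepsilon+\Phi[u^2]-\mu,\qquad L_+v=L_-v+2u\Phi[uv].
$$
Perturbations proportional to $e^{\lambda t}$ obey the Bogoliubov equations
$$
\lambda v_1=L_-v_2,\qquad \lambda v_2=-L_+v_1. \tag{4}
$$

Consider a $C^1$ family $(u_g,\mu_g)$ of real finite-energy solutions at $\varepsilon=0$, with $g$ in an open interval. We call it a *regular branch* if $d\mu_g/dg\ne0$ and the compression of $L_+$ to $u_g^\perp$ has trivial kernel. We call it *stable* if, in addition, $L_\pm>0$ on $u_g^\perp$.

**Theorem 1.** *Let $J$ be a compact interval of couplings on a regular branch. There are $\kappa,C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, there is a closed set $J_\varepsilon\subset J$ with $|J\setminus J_\varepsilon|\le C\varepsilon^3$ and the following property. For every $g\in J_\varepsilon$, equation (1) has a real solution with*
$$
|\mu-\mu_g|+\|e^{\kappa\varepsilon|x|}(u-u_g)\|_{H^1}\le C\varepsilon .
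$$

In physical units the weight is $e^{\kappa k_1r}$.

The hypothesis holds for small $|g|$ and $d$, by perturbation of the Gaussian. It also covers arbitrarily strong repulsion. For $g\ge d$ the trap has a unique positive minimizer [13]. This is the ground state of $L_-$, and $L_+\ge L_-$ because $\Phi$ has a nonnegative multiplier. Hence $L_\pm>0$ on $u_g^\perp$, and the branch is analytic. Since $\mu_g\to\infty$ as $g\to\infty$, the zeros of $d\mu_g/dg$ are isolated. *Thus, in any bounded interval of $g\ge d$, localized states exist outside a set whose measure tends to zero with $\varepsilon$.*

**Theorem 2.**

(a) *At every depth and for every $\alpha$, an $H^1$ solution of (1) with $\mu>E_\varepsilon$ is not a local minimizer of $\mathcal E$ at fixed norm. If $a\ge a_{dd}$ and $a>0$, there is no local minimizer at all.*

(b) *If the branch is stable and $\mu_g<E_0$ on $J$, Theorem 1 holds with $J_\varepsilon=J$. The states are strict local minimizers up to phase and are orbitally stable.*

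(c) *If $\mu_g>E_0$ on $J$, then for small $\varepsilon$ the states of Theorem 1 have $\mu$ in the interior of $\operatorname{spec}H_\varepsilon$. If the branch is also stable, every eigenvalue of (4) satisfies*
$$|\operatorname{Re}\lambda|\le\exp(-c\,\varepsilon^{-2-1/\tau}).$$

By (c), these states are not gap solitons. For comparison with the last bound, the tunnelling amplitude between neighbouring wells is of order $\exp(-c\varepsilon^{-2})$.

## 3. Rigorous Study

Throughout, $\varepsilon$ is small and $c,C$ are positive constants independent of $\varepsilon$. We use the standard Agmon and Combes–Thomas weighted estimates.

### The one-dimensional equation

For $\nu=\nu_j$ and $\omega=\omega_j$ let
$$
h_\theta=-\partial_t^2+v_\theta,\qquad v_\theta(t)=\nu\varepsilon^{-2}[\sin^2\varepsilon t+b\sin^2(\alpha\varepsilon t+\theta)].
$$
Fix any $E_*$, and let $|\operatorname{Re}z|\le E_*$ and $|\operatorname{Im}z|\le\varepsilon$. Let $T_\theta(t,t')\in SL_2(\mathbb C)$ propagate $\mathbf f=(f,f')$ from $t'$ to $t$ for solutions of $h_\theta f=zf$.

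The first lemma uses a complex phase, following Herman, and Sorets and Spencer [14]. The second uses interpolation along an orbit, as in Jitomirskaya's work [15]. The third belongs to the circle of ideas that turns growth of transfer matrices into transport bounds [16]. We give the proofs because we need uniformity in $\varepsilon$ and in the phase.

**Lemma 1.** *For each integer $n\ge1$ there is $\theta$ with $|\operatorname{Im}\theta|\le C\varepsilon$ and $\|T_\theta(n\pi/\varepsilon,0)\|\ge e^{c_0M}$, where $M=n\varepsilon^{-2}$ and $c_0=\sqrt\nu/2$.*

*Proof.* Put $\beta=\nu b/(1+b\alpha^2)$, and choose $y\in[1,C]$ with $\operatorname{Re}z+\beta y^2\in2\omega\mathbb Z$. Define
$$
\varphi(t)=-\frac{\sqrt\nu}{2\varepsilon}\int_0^{|t|}\sin^2\varepsilon t'\,dt',\qquad P=e^{\varphi}(h_{i\varepsilon y}-z)e^{-\varphi}.
$$
We have $\varphi'^2\le v_0/4$ and $\operatorname{Re}v_{i\varepsilon y}\ge v_0-C$. For compactly supported $w\in H^2$ it follows that
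$$
\operatorname{Re}\langle w,Pw\rangle\ge\|w'\|^2+\tfrac34\langle w,v_0w\rangle-C\|w\|^2. \tag{5}
$$

We claim that $\|w\|\le C\|Pw\|$. Otherwise there is a sequence with $\varepsilon\to0$, $\|w\|=1$ and $\|Pw\|\to0$. Take a partition $\sum\chi_k^2=1$ on the scale $1/\varepsilon$, with $\chi_k$ supported in $|\varepsilon t-k\pi|\le2$. By (5), $\|w'\|+\|\varphi'w\|\le C$. Hence $\sum\|[P,\chi_k]w\|^2=O(\varepsilon^2)$, and we may assume that $w$ is supported in one cell.

Translate that cell to the origin. The phase becomes $\theta'+i\varepsilon y$ with $|\theta'|\le\pi/2$. Now (5) gives
$$\|w'\|+\|tw\|\le C,\qquad \|\sin(\alpha\varepsilon t+\theta')w\|\le C\varepsilon,$$
so $|\theta'|\le C\varepsilon$. Along a subsequence, $\theta'/\varepsilon\to\vartheta$, $z\to E\in\mathbb R$ and $y$ converges. Moreover $w$ converges in $L^2$ to an eigenfunction, with eigenvalue $E$, of
$$-\partial_t^2+\nu[t^2+b(\alpha t+\vartheta+iy)^2].$$

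Completing the square shows that this operator has the eigenvalues $(2k+1)\omega+\beta(\vartheta+iy)^2$. (The complex shift of the oscillator does not change its spectrum, by analytic perturbation theory.) Since $E$ is real, $\vartheta=0$, and $E+\beta y^2$ is an odd multiple of $\omega$. This contradicts the choice of $y$ and proves the claim.

Apply the claim to $w=e^\varphi\chi f$. Here $f$ is the solution with $\mathbf f(0)=(1,0)$, and $\chi$ cuts off within unit distance of $\pm n\pi/\varepsilon$. Propagation over unit distance costs at most $e^{C/\varepsilon}$, so
$$c\le e^{-\pi\sqrt\nu M/4+C/\varepsilon}\max_\pm\|T_{i\varepsilon y}(\pm n\pi/\varepsilon,0)\|.$$
The backward matrix is the inverse of a forward matrix with phase shifted by $-n\pi\alpha$, and has the same norm. ∎

The same compactness argument with $y=\varphi=0$ shows that $\liminf_{\varepsilon\to0}\inf\operatorname{spec}h_0\ge\omega$. Together with a Gaussian trial function, this gives $E_\varepsilon\to E_0$.

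**Lemma 2.** *For real $\theta$, every interval of length $D\ge2\pi/\varepsilon$ contains points $t_1<t_2$ with $\|T_\theta(t_2,t_1)\|\ge e^{c\varepsilon D}$.*

*Proof.* Regard $F=T_\theta(n\pi/\varepsilon,0)$ as a function of $w=e^{2i\theta}$. It is analytic, and bounded by $e^{C_0M}$, on the annulus $\mathcal A=\{e^{-2}\le|w|\le e^2\}$.

Let $m$ be the least even integer above $2C_0M$, and let $q=e^{2\pi i\alpha}$. Take $m$ consecutive nodes $w_k=e^{2i\theta}q^k$. Then $F(w_k)$ is the transfer matrix from $k\pi/\varepsilon$ to $(k+n)\pi/\varepsilon$. With $p(w)=w^{-m/2}\prod(w-w_k)$, the residue theorem gives
$$
F(w)=\sum_k\frac{p(w)F(w_k)}{p'(w_k)(w-w_k)}+\frac{p(w)}{2\pi i}\oint_{\partial\mathcal A}\frac{F(\zeta)\,d\zeta}{p(\zeta)(\zeta-w)}. \tag{6}
$$

As $\varepsilon\to0$, we have $m\to\infty$ uniformly in $n$. Equidistribution of the nodes gives $|p|=e^{m+o(m)}$ on $\partial\mathcal A$. For $|w|=1+O(\varepsilon)$ it bounds $|p(w)|$ and $|p(w)/(w-w_k)|$ by $e^{o(m)}$; use the continuous majorant $\log(|w-w_k|+\delta)$ and let $\delta\to0$.

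For the denominators we use, as Hardy and Littlewood did, Euler's identity
$$
\sum_{j\ge0}\frac{\zeta^j}{(1-q)\cdots(1-q^j)}=\exp\sum_{j\ge1}\frac{\zeta^j}{j(1-q^j)}.
$$
By (3) the right side is analytic for $|\zeta|<1$. Hence $\prod_{l\le j}|1-q^l|\ge c_\delta e^{-\delta j}$ for every $\delta>0$. Each $|p'(w_k)|$ is a product of two such expressions, so it is at least $e^{-o(m)}$.

Evaluate (6) at the point supplied by Lemma 1. The integral term is small, so $\max_k\|F(w_k)\|\ge e^{c_0M/2}$. The blocks involved fit into any interval of length $C_1n\varepsilon^{-3}$. This proves the lemma for $D\ge C_1\varepsilon^{-3}$.

For smaller $D$, the interval contains a barrier of length $\pi/(2\varepsilon)$ on which $\operatorname{Re}(v_\theta-z)\ge c\varepsilon^{-2}$. There $(|f|^2)''\ge c\varepsilon^{-2}|f|^2$. The solution with data $(1,0)$ at the left end therefore grows by $e^{c'\varepsilon^{-2}}\ge e^{c''\varepsilon D}$. ∎

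**Lemma 3.** *For real $\theta$ and $0<\eta=|\operatorname{Im}z|\le\varepsilon$,*
$$|(h_\theta-z)^{-1}(t,t')|\le\eta^{-C}e^{-c\varepsilon|t-t'|}.$$

*Proof.* Let $f_\pm$ be the solutions that are square integrable at $\pm\infty$, normalized to have Wronskian one. Put $S_+(t)=\int_t^\infty|f_+|^2$ and $S_-(t)=\int_{-\infty}^t|f_-|^2$. For $\operatorname{Im}z>0$ the equation gives $\operatorname{Im}(\bar f_\pm f_\pm')=\pm\eta S_\pm$. Consequently
$$
1=|f_+f_-|\,\bigl|f_+'/f_+-f_-'/f_-\bigr|\ge2\eta\sqrt{S_+S_-}.
$$
Also $S_\pm\le\eta^{-1}|\mathbf f_\pm|^2$ and $|\mathbf f_+||\mathbf f_-|\ge1$. Since $|v_\theta|\le C\varepsilon^{-2}$, rescaling an interval of length $\varepsilon$ gives
$$|\mathbf f(t)|^2\le C\varepsilon^{-3}\Big|\int_t^{t\pm\varepsilon}|f|^2\Big|. \tag{7}$$

Thus $|\mathbf f_+|^2$, $|\mathbf f_-|^{-2}$ and $S_+$ agree up to factors $\eta^{-C}$. Expressing $T_\theta$ through $\mathbf f_\pm$ gives $\|T_\theta(t_2,t_1)\|^2\le\eta^{-C}S_+(t_1)/S_+(t_2)$ for $t_1<t_2$. The function $S_+$ decreases. Hence, for $t\le t_1<t_2\le t'$,
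$$
|f_-(t)f_+(t')|^2\le\eta^{-C}\frac{S_+(t')}{S_+(t)}\le\eta^{-C'}\|T_\theta(t_2,t_1)\|^{-2}.
$$
The left side is the squared modulus of the Green function, and Lemma 2 finishes the proof. If $t'-t<2\pi/\varepsilon$, the first inequality suffices. ∎

### The three-dimensional Green function

Tile $\mathbb R^3$ by cubes $B_n$ of side $1/\varepsilon$, $n\in\mathbb Z^3$.

**Lemma 4.** *Given $E',\delta>0$, there is $\kappa_1>0$ such that, for $|\operatorname{Re}z|\le E'$ and $0<\eta=|\operatorname{Im}z|\le\varepsilon/2$,*
$$\|1_{B_n}(H_\varepsilon-z)^{-1}1_{B_{n'}}\|\le\eta^{-1-\delta}e^{-\kappa_1|n-n'|}.$$

*Proof.* Write $H_\varepsilon=h^{(1)}+h^{(2)}+h^{(3)}$. Let $\Gamma$ be the boundary of
$$\{\operatorname{Re}\zeta\ge-1,\ |\operatorname{Im}\zeta|\le\eta/4\}\cup\{\operatorname{Re}\zeta\ge E'+3,\ |\operatorname{Im}\zeta|\le\operatorname{Re}\zeta\}.$$
With $\zeta_3=z-\zeta_1-\zeta_2$, Cauchy's formula gives
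$$
(H_\varepsilon-z)^{-1}=\frac1{(2\pi i)^2}\int_\Gamma\!\int_\Gamma\ \bigotimes_{j=1}^3(h^{(j)}-\zeta_j)^{-1}\,d\zeta_1d\zeta_2 .
$$
Indeed, if $\zeta_1,\zeta_2$ both lie in the thin part, then $\eta/2\le|\operatorname{Im}\zeta_3|\le3\eta/2$. Otherwise $\operatorname{Re}\zeta_3\le-c(1+|\zeta_1|+|\zeta_2|)$.

Conjugate by $e^{\xi\cdot x}$ with $|\xi|\le c\varepsilon$. A factor with $\zeta_j$ within $\varepsilon$ of $[0,\infty)$ has norm at most $\eta^{-C}$, by Lemma 3 and Schur's test. Any other factor has norm at most $C/\operatorname{dist}(\zeta_j,[0,\infty))$, by the Combes–Thomas estimate. The integral converges and is bounded by $\eta^{-C}$.

Taking $\xi$ along $n-n'$ gives the bound $\eta^{-C}e^{-c|n-n'|}$. A weighted geometric mean with the trivial bound $\eta^{-1}$ gives the lemma. ∎

We now add the dipolar tail. If $V_\varepsilon(x)<\Lambda$, each $\varepsilon x_j$ lies within $C\varepsilon$ of some $\pi n_j$ with $\operatorname{dist}(n_j\alpha,\mathbb Z)\le C\varepsilon$. By (3), either $n_j=0$ or $|n_j|\ge c\varepsilon^{-1/\tau}$. For each fixed $\Lambda$ we therefore have
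$$
V_\varepsilon\ge\Lambda\quad\text{for}\quad\rho_\Lambda\le|x|\le c_\Lambda\varepsilon^{-1-1/\tau}. \tag{8}
$$

Let $I$ be the range of $\mu_g$ on a compact interval slightly larger than $J$. Let $K_1$ be $K$ times a smooth radial cutoff that vanishes near $0$ and equals one for $|x|\ge1$. Set
$$\Lambda=\max_I|\mu|+2+\|dK_1\|_\infty,\qquad R_\varepsilon=c_\Lambda\varepsilon^{-1-1/\tau}.$$
Fix $0\le Q\in C_c^\infty$ with $Q\ge\Lambda$ on a sufficiently large ball, and put
$$W=dK_1+Q.$$
For $\mu\in I$ we then have $V_0+W-\mu\ge2$ everywhere, and $V_\varepsilon+W-\mu\ge2$ for $|x|\le R_\varepsilon$.

Let $\sigma=1/(10+10\tau)$. For $R=2^kR_\varepsilon$, $k\ge0$, we have $\varepsilon^{-1}\le CR^{1-10\sigma}$. For these radii define
$$H^R=H_\varepsilon+W+\Lambda1_{|x|>R}.$$
By the Cwikel–Lieb–Rozenblum bound, the number of eigenvalues of $H^R$ below $\max I+1$ is at most $C|\{|x|\le R:V_\varepsilon\le C\}|\le C\varepsilon^3R^3$. Hence the closed set
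$$
I_\varepsilon=\{\mu\in I:\operatorname{dist}(\mu,\operatorname{spec}H^R)\ge R^{-3-\sigma}\text{ for all these }R\}
$$
satisfies $|I\setminus I_\varepsilon|\le C\varepsilon^3$. For $\mu\in I_\varepsilon$ write $G^R=(H^R-\mu)^{-1}$.

**Lemma 5.** *For $R/4\le\rho\le\rho'\le R$,*
$$\|1_{|x|>\rho'}G^R1_{|x|<\rho}\|\le R^{3+2\sigma}e^{-c\varepsilon(\rho'-\rho)}.$$

*Proof.* Take $z$ on the circle $|z-\mu|=\frac12R^{-3-\sigma}$ with $|\operatorname{Im}z|\ge\frac14R^{-3-\sigma}$. Let $v\in H^2$ be supported in the shell $R/4\le|x|\le R$, and put $F=(H^R-z)v$. For each cube meeting the shell choose $x_n$ in the intersection. Then
$$v=(H_\varepsilon+W(x_n)-z)^{-1}\,[F+(W(x_n)-W)v].$$
On the shell, $\varepsilon^{-1}|\nabla W|\le CR^{-3-10\sigma}$. Lemma 4 with $\delta=\sigma$ gives
$$
\|v\|_{B_n}\le CR^{3+5\sigma}\sum_{n'}e^{-\kappa_1|n-n'|}\Big(\|F\|_{B_{n'}}+R^{-3-10\sigma}(1+|n-n'|)\|v\|_{B_{n'}}\Big).
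$$
The last term carries the small factor $R^{-5\sigma}$ and can be absorbed by Young's inequality. For any weight with $|\nabla\varphi|\le\kappa_1\varepsilon/2$ we obtain
$$\|e^\varphi v\|\le CR^{3+5\sigma}\|e^\varphi F\|. \tag{9}$$

Let $\psi=(H^R-z)^{-1}f$, where $\|f\|=1$ and $f$ is supported in $|x|<\rho$. Then $\|\psi\|_{H^1}\le R^C$. We may assume $\rho'-\rho\ge10$. Apply (9) to $\psi$ cut off at $\rho$ and $\rho'$, with a weight peaked at the middle radius. Using the equation to control $\nabla\psi$, we find that $\psi$ has $H^1$ norm at most $R^Ce^{-c\varepsilon(\rho'-\rho)}$ on a unit shell at that radius.

Let $\chi$ rise from $0$ to $1$ across this unit shell. Then $\chi\psi=(H^R-z)^{-1}[-\Delta,\chi]\psi$, so
$$\|1_{|x|>\rho'}(H^R-z)^{-1}1_{|x|<\rho}\|\le R^Ce^{-c\varepsilon(\rho'-\rho)}.$$

This holds on two thirds of the circle. On the rest the norm is at most $2R^{3+\sigma}$. Its logarithm is subharmonic in the disc, so a bound of the same form holds at the centre $\mu$. A weighted geometric mean with $\|G^R\|\le R^{3+\sigma}$ completes the proof. ∎

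Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $w_s=\langle x\rangle^se^{\kappa\varepsilon\langle x\rangle}$, with $\kappa$ small compared with the rate $c$ in Lemma 5. Define
$$\|f\|_{Y_s}=\|w_sf\|,\qquad\|v\|_{X_s}=\|w_sv\|_{H^1}.$$
The kernels of $G_0=(H_0+W-\mu)^{-1}$ and $G^{R_\varepsilon}$ are dominated by that of $(-\Delta+2)^{-1}$. Both operators are therefore uniformly bounded on each $Y_s$. By the weighted energy identity they map $Y_s$ boundedly into $X_s$.

**Lemma 6.** *For $\mu\in I_\varepsilon$, $s\ge0$ and $f\in Y_{s+4}$, the equation $(H_\varepsilon+W-\mu)v=f$ has a unique solution $v=G_\varepsilon f\in X_s$. Moreover,*
$$\|G_\varepsilon-G_0\|_{Y_{s+4}\to X_s}\le C_s\varepsilon .$$

*Proof.* A homogeneous solution in $X_s$ satisfies $v=\Lambda G^R1_{|x|>R}v$. The right side tends to zero as $R\to\infty$, which proves uniqueness.

Suppose first that $f$ is supported in $|x|\le r/2$, where $r=2^kR_\varepsilon$. For $R\ge r$ use
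$$G^{2R}-G^R=\Lambda G^{2R}1_{R<|x|\le2R}G^R$$
and Lemma 5. Since $\varepsilon R\ge cR^{10\sigma}$, the exponential absorbs all powers of $R$. Thus $G^Rf$ converges to a solution $v$, with
$$\|v-G^Rf\|+\|1_{|x|>R}v\|\le e^{-c\varepsilon R}\|f\|.$$
Summing over shells gives
$$\|v-1_{|x|\le r}G^rf\|_{Y_s}\le C_se^{-c\varepsilon r}\|f\|. \tag{10}$$

Split a general $f$ into a core $f_0$, supported in $|x|\le R_\varepsilon/2$, and pieces $f_r$, supported in $r/4<|x|\le r/2$ for $r\ge2R_\varepsilon$.

For $f_r$, slice the ball of radius $r$ into shells of thickness $1/\varepsilon$. In the outward direction, Lemma 5 dominates the growth of the weight. In the inward direction, the weight itself decreases exponentially. Schur's test yields
$$\|1_{|x|\le r}G^rf_r\|_{Y_s}\le Cr^{3+2\sigma}\|f_r\|_{Y_s}\le Cr^{2\sigma-1}\|f\|_{Y_{s+4}}.$$
The sum of $r^{2\sigma-1}$ is $O(R_\varepsilon^{2\sigma-1})=O(\varepsilon)$. The contributions of $G_0f_r$ and of (10) are smaller.

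For $f_0$, take $r=R_\varepsilon$. By kernel domination, the cutoff in (10) can be dropped. Furthermore,
$$G^r-G_0=G^r(V_0-V_\varepsilon-\Lambda1_{|x|>r})G_0,$$
and the bracket is $O(\varepsilon^2\langle x\rangle^4)$. This proves the estimate in $Y_s$.

Finally, $(H_\varepsilon+W-\mu)(G_\varepsilon-G_0)f=(V_0-V_\varepsilon)G_0f$. The weighted energy identity and $V_\varepsilon\ge0$ upgrade the estimate to $X_s$. ∎

### Existence of localized states

*Proof of Theorem 1.* Define
$$\mathcal N(u,g)=\big[gu^2+d\,(K*u^2-\|u\|^2K_1)-Q\big]u.$$
The kernel $K-K_1$ has finite range and acts boundedly on weighted $L^3$. Also
$$|K_1(x-y)-K_1(x)|\le C\langle y\rangle^4\langle x\rangle^{-4}.$$
This follows from the mean value theorem if $|y|<|x|/2$, and is trivial otherwise. Since $H^1\subset L^6$, it follows that $\mathcal N$ is a uniformly bounded polynomial map $X_s\times\mathbb R\to Y_{s+4}$ for $s\ge2$. It gains the four powers lost in Lemma 6.

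For $\mu\in I_\varepsilon$, every zero of
$$\mathcal F_\varepsilon(u,g;\mu)=\big(u+G_\varepsilon(\mu)\mathcal N(u,g),\ \|u\|^2-1\big)$$
in real $X_s\times\mathbb R$ solves (1). Let $g_0(\mu)$ be the inverse of $g\mapsto\mu_g$. Trapped states decay faster than any exponential, so $(u_{g_0},g_0)$ is a zero of $\mathcal F_0$ in this space.

The derivative of $\mathcal F_0$ there is the identity plus a compact operator. A vector $(v,g')$ in its kernel satisfies $L_+v+g'u^3=0$ and $v\perp u$. Differentiating the branch in $g$ gives $L_+\dot u+u^3=\dot\mu u$, with $\dot u\perp u$. Hence
$$L_+(v-g'\dot u)=-g'\dot\mu\,u.$$
Regularity forces $v=g'\dot u$, and then $g'=0$. So the derivative is invertible.

The argument works with the weights $\langle x\rangle^s$ and $\langle x\rangle^se^{\langle x\rangle}$. By interpolation and compactness of $I$, the inverse is bounded uniformly in $\varepsilon$ and $\mu$. The implicit function theorem also shows that the trapped branch is $C^1$ in these norms.

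By Lemma 6, $\mathcal F_\varepsilon-\mathcal F_0=O(\varepsilon)$ in $C^1$ on bounded sets. The contraction principle gives a zero $(u(\mu),g_\varepsilon(\mu))$ within $C\varepsilon$ of the trapped one in $X_6\times\mathbb R$.

It remains to pass from $\mu$ to $g$. Uniqueness in Lemma 6 gives
$$G_\varepsilon(\mu)-G_\varepsilon(\mu')=(\mu-\mu')G_\varepsilon(\mu)G_\varepsilon(\mu')\quad\text{from }Y_{10}\text{ to }X_2.$$
The map $\mathcal F_\varepsilon(\cdot\,;\mu)$ is uniformly bi-Lipschitz near the trapped state in $X_2\times\mathbb R$. Therefore $|g_\varepsilon(\mu)-g_\varepsilon(\mu')|\le C|\mu-\mu'|$ on $I_\varepsilon$.

Extend $g_\varepsilon-g_0$ to $I$, keeping its Lipschitz constant and its $O(\varepsilon)$ bound. The extended $g_\varepsilon$ covers $J$, and it maps $I\setminus I_\varepsilon$ to a set of measure at most $C\varepsilon^3$. Take $J_\varepsilon=J\cap g_\varepsilon(I_\varepsilon)$. ∎

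### Stability of localized states

*Proof of Theorem 2(a).* If $\mu>E_\varepsilon$, choose $f\in C_c^\infty$ with $\langle f,(H_\varepsilon-\mu)f\rangle<0$. Translate $f$ to infinity along increasingly accurate almost periods of $V_\varepsilon$, and project it onto $u^\perp$. The projection correction and all interaction terms in the second variation tend to zero. The second variation is therefore eventually negative.

If $g\ge d$ and $g>0$, the multiplier of $\Phi$ is positive almost everywhere. Every solution then has $\mu=\langle u,H_\varepsilon u\rangle+\int|u|^2\Phi[|u|^2]>E_\varepsilon$. ∎

For a stable branch we need a lower bound on $L_\pm$. Take $\chi_0^2+\chi_1^2=1$, with $\chi_0=1$ for $|x|\le\varepsilon^{-1/4}$ and $\chi_0=0$ beyond twice that radius. On the support of $\chi_0$ we have $V_\varepsilon-V_0=O(\varepsilon)$. By Theorem 1 the interaction forms converge on $H^1$ to those of the trap, and their parts outside $|x|=\varepsilon^{-1/4}$ tend to zero. If $v\perp u$, then $\langle u_g,\chi_0v\rangle=o(1)\|v\|$. The IMS localization formula gives, for such $v$,
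$$
\langle v,L_\pm v\rangle\ge c\|\chi_0v\|_{H^1}^2+\langle\chi_1v,(H_\varepsilon-\mu)\chi_1v\rangle-o(1)\|v\|_{H^1}^2. \tag{11}
$$

*Proof of Theorem 2(b).* Arrange that $\max I\le E_0-3\delta$ for some $\delta>0$, and enlarge $Q$ so that $W\ge-\delta$. Since $E_\varepsilon\to E_0$, we have $H^R\ge\max I+\delta$ for all $R$. Hence $I_\varepsilon=I$ and $J_\varepsilon=J$.

By (11), $L_\pm\ge c(1-\Delta)$ on $u^\perp$. So $u$ is a nondegenerate local minimizer up to phase. The GP flow is locally well posed in $H^1$ and conserves mass and energy [17]; the smooth bounded potential is a Lipschitz perturbation. Conservation and coercivity give orbital stability. ∎

*Proof of the growth bound in Theorem 2(c).* Let $\operatorname{Re}\lambda\ne0$. Then $v_1\perp u$. Project $v_2$ onto $u^\perp$, which adds $\langle u,L_+v_1\rangle u$ to the right side of the second equation in (4). Normalize $v=(v_1,v_2)$ in $L^2$.

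By (4), the real number $\langle v_1,L_+v_1\rangle+\langle v_2,L_-v_2\rangle$ equals $\lambda$ times a purely imaginary number. It is therefore zero. The interaction forms are infinitesimally bounded relative to $-\Delta$, so $\langle v,H_\varepsilon v\rangle\le C$. Then (4) gives $|\lambda|\le C$. Since $V_\varepsilon-\mu\ge1$ on the support of $\chi_1$ inside $|x|\le R_\varepsilon$, (11) implies
$$\|1_{|x|>R_\varepsilon}v\|\ge c. \tag{12}$$

Put
$$\varrho(x)=\sum_j\frac{\sqrt{\nu_j}}{2\varepsilon}\int_0^{|x_j|}\sin^2\varepsilon t\,dt.$$
Then $|\nabla\varrho|^2\le V_\varepsilon/4$, and $\varrho$ is comparable to $|x|/\varepsilon$ for $|x|\ge1/\varepsilon$. By (8) we can choose $D=c\varepsilon^{-2-1/\tau}$ so that the region $D\le\varrho\le9D$ lies in $|x|<R_\varepsilon$, with $V_\varepsilon$ larger there than any prescribed constant. For $f$ supported in this region, bounded $\zeta$, and $|\nabla\varphi|\le|\nabla\varrho|$, Agmon's identity gives
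$$\|e^\varphi f\|_{H^1}\le C\|e^\varphi(L_--\zeta)f\|. \tag{13}$$

Applied to a cutoff of $u$, this bounds $u$ by $Ce^{-D/2}$ in $H^1(2D\le\varrho\le8D)$. Let $\chi$ rise from $0$ to $1$ on $2D\le\varrho\le3D$. By Lemma 6,
$$\chi u=G_\varepsilon\big([-\Delta,\chi]u-(\Phi[u^2]-W)\chi u\big).$$
Multiplication by $\Phi[u^2]-W$ is bounded from $X_2$ to $Y_6$. On sources supported in $|x|\ge cR_\varepsilon$, the operator $G_\varepsilon:Y_6\to X_2$ has norm $O(\varepsilon)$. We can thus absorb the last term. The weight is only $e^{o(D)}$ on the support of $\nabla\chi$, so $\|\chi u\|_{X_2}\le e^{-D/3}$.

The functions $p_\pm=v_1\pm iv_2$ therefore satisfy $(L_-\mp i\lambda)p_\pm=O(e^{-D/3})$ in $L^2(\varrho\ge3D)$. Estimate (13), with the weight capped at $e^{D/6}$, bounds them by $Ce^{-D/6}$ in $H^1(4D\le\varrho\le8D)$. Let $\tilde\chi$ rise from $0$ to $1$ in this last region. Since $L_-$ is self-adjoint,
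$$|\operatorname{Re}\lambda|\,\|\tilde\chi p_\pm\|\le\|(L_-\mp i\lambda)\tilde\chi p_\pm\|\le Ce^{-D/6}.$$
With (12), this proves the bound. ∎

*Proof of the spectral statement in Theorem 2(c).* We show that $\operatorname{spec}H_\varepsilon$ contains any fixed compact subinterval of $(E_0,\infty)$ for small $\varepsilon$. (For a result of this kind in weakly coupled discrete models, see [18].)

The spectrum $\Sigma$ of $h_\theta$ does not depend on real $\theta$. The lowest Dirichlet eigenvalue on $|\varepsilon t|\le\pi/2$ is continuous in $\theta$. As $\varepsilon\to0$, it tends to $\omega$ at $\theta=0$ and to infinity at $\theta=\pi/2$. When it is bounded, its eigenfunction is $O(e^{-c/\varepsilon})$ near the ends. So the gaps of $\Sigma$ that meet a fixed compact subinterval of $(\omega,\infty)$ have length $O(e^{-c/\varepsilon})$.

We count those gaps with length between $2\eta$ and $4\eta$. Let $E$ be the midpoint of one of them. The resolvents at $E$ and $E+i\eta^{10}$ differ by at most $\eta^8$. Normalize the Wronskian of $f_\pm$ to one and take $n=\lceil C\log(1/\eta)\rceil$. Lemma 3 and (7) give $|\mathbf f_-(0)||\mathbf f_+(n\pi/\varepsilon)|\le1/100$. Hence $T=T_\theta(n\pi/\varepsilon,0)$ contracts $\mathbf f_+(0)$ by a factor of at least $100$, for every real $\theta$.

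Let $k$ be the degree of the direction of $\mathbf f_+(0)$ in $\mathbb{RP}^1$, as a function of $\theta$ modulo $\pi$. It equals the degree of the most contracted direction of $T$. That degree is the winding number of
$$A=(T^{\top}T)_{11}-(T^{\top}T)_{22}+2i(T^{\top}T)_{12}.$$
We have $|A|\ge1$ on $|w|=1$ and $|A|\le e^{CM}$ on $\mathcal A$. Jensen's formula gives $|k|\le CM\le C\varepsilon^{-2}\log(1/\eta)$.

By gap labelling [19], the number of states per cell below $E$ is $\pm k\alpha$ modulo one. This number is at most $C/\varepsilon$, and it differs from gap to gap. So there are at most $C\varepsilon^{-3}\log(1/\eta)$ gaps of the given size. Summing over dyadic $\eta\le Ce^{-c/\varepsilon}$ shows that the total gap length tends to zero.

Now let $E$ lie in the given subinterval of $(E_0,\infty)$, and choose $e_3\in\Sigma_3$ near $\omega_3$. The sets $\Sigma_1$ and $E-e_3-\Sigma_2$ both fill all but $o(1)$ of a common interval of fixed length, so they meet. Thus $E\in\Sigma_1+\Sigma_2+\Sigma_3=\operatorname{spec}H_\varepsilon$. ∎

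## 4. Summary and Conclusion

We have proved that a dipolar BEC has exact, exponentially localized stationary states in a deep 3D bichromatic OL. The proof treats the full continuum GP equation, with the untruncated dipolar kernel and the lattice phases used in [5]. It applies to every Diophantine wavelength ratio, and to interactions strong enough to deform the state far from a Gaussian.

The results also refine the stability diagram of [5]. In the deep-lattice limit, energetic stability on the repulsive side ends at $\mu_g=E_0$. For weak interactions and $\nu_1=\nu_2$, first-order perturbation theory gives
$$\mu_g-E_0=(g-df)\int u_g^4+O(g^2+d^2),$$
where $f$ is the anisotropy function in Eq. (7) of [5], evaluated at aspect ratio $(\nu_3/\nu_1)^{1/4}$. The boundary is then $a\simeq a_{dd}f$. Localized states persist beyond it, but as saddle points. In particular, for $^{52}$Cr with $a=20a_0$ and $a_{dd}=15a_0$, the Gaussian minima of [5] do not correspond to local minima of the full energy.

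Only Theorem 2(a) is proved at the parameters of [5], which has $s_1=s_2=4$ and a rational wavelength ratio. The other statements need a depth threshold that we have not evaluated. We make no claim about the exceptional couplings. Above $E_0$ we have bounded the linear growth rates, but have not proved stability for all time.

## References

[1] Anderson P W 1958 *Phys. Rev.* **109** 1492

[2] Aubry S and André G 1980 *Ann. Israel Phys. Soc.* **3** 133

[3] Billy J *et al.* 2008 *Nature* **453** 891; Roati G *et al.* 2008 *Nature* **453** 895

[4] Lahaye T *et al.* 2009 *Rep. Prog. Phys.* **72** 126401

[5] Muruganandam P, Kishor Kumar R and Adhikari S K 2010 arXiv:1008.3294

[6] Sakaguchi H and Malomed B A 2006 arXiv:cond-mat/0607068; Zezyulin D A and Alfimov G L 2024 arXiv:2411.13936; Molignini P and Chakrabarti B 2025 arXiv:2502.04429

[7] Alfimov G L, Fedotov A P, Murenkov Ya A and Zezyulin D A 2026 arXiv:2602.17172

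[8] Albanese C, Fröhlich J and Spencer T 1988 *Commun. Math. Phys.* **119** 677; Albanese C and Fröhlich J 1991 *Commun. Math. Phys.* **138** 193

[9] Bourgain J and Wang W-M 2008 *J. Eur. Math. Soc.* **10** 1; Liu W and Wang W-M 2024 Nonlinear Anderson localized states at arbitrary disorder, *Commun. Math. Phys.*

[10] Geng J, You J and Zhao Z 2014 *Geom. Funct. Anal.* **24** 116; Shi Y and Wang W-M 2024 arXiv:2405.17513

[11] Fröhlich J, Spencer T and Wittwer P 1990 *Commun. Math. Phys.* **132** 5; Binder I, Kinzebulatov D and Voda M 2015 arXiv:1512.06892

[12] Levitov L S 1990 *Phys. Rev. Lett.* **64** 547

[13] Bao W, Cai Y and Wang H 2010 arXiv:1001.2372

[14] Herman M 1983 *Comment. Math. Helv.* **58** 453; Sorets E and Spencer T 1991 *Commun. Math. Phys.* **142** 543

[15] Jitomirskaya S 1999 *Ann. Math.* **150** 1159

[16] Damanik D and Tcheremchantsev S 2007 *J. Amer. Math. Soc.* **20** 799; Liu W and Wang X 2026 arXiv:2608.29339

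[17] Carles R, Markowich P A and Sparber C 2008 *Nonlinearity* **21** 2569

[18] Takase A 2020 arXiv:2012.11827

[19] Johnson R and Moser J 1982 *Commun. Math. Phys.* **84** 403
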